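\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\title[A Short Proof of Hong and Zhang's Theorem]{A Short Proof of Hong and Zhang's Theorem on the Nekrasov--Okounkov Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Write $A_{n,k}$ for the coefficient of $z^k$ in the Nekrasov--Okounkov polynomial $Q_n(z)$. Hong and Zhang proved that $A_{n,k}$ is log-concave in $k$ for $k\ll n^{1/6}/\log n$ and decreasing for $k\gg\sqrt n\log n$. We give short proofs of both statements, with the logarithms removed. The only outside input is the Hardy--Ramanujan formula. A separate argument shows that $Q_n(z)$ is log-concave for all large $n$.
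\end{abstract}
\maketitle

\section{Introduction}
The hook length formula of Nekrasov and Okounkov \cite{NO} states that the polynomials
\[
Q_n(z)=\sum_{|\lambda|=n}\ \prod_{h\in\mathcal H(\lambda)}\Bigl(1+\frac z{h^2}\Bigr)=\sum_{k=0}^nA_{n,k}z^k
\]
have the generating function
\begin{equation}\label{eq:defn}
\sum_{n=0}^\infty Q_n(z)q^n=\prod_{j=1}^\infty(1-q^j)^{-z-1}.
\end{equation}
Here $\lambda$ is a partition and $\mathcal H(\lambda)$ is its multiset of hook lengths. We work only with \eqref{eq:defn}, which may be taken as the definition. For instance,
\[
Q_1(z)=z+1,\qquad Q_2(z)=\tfrac12(z+1)(z+4),\qquad Q_3(z)=\tfrac16(z+1)(z+2)(z+9).
\]

Heim and Neuhauser \cite{HN} conjectured that every $Q_n(z)$ is \emph{unimodal}: its coefficients first weakly increase and then weakly decrease. As the coefficients are positive, this would follow from \emph{log-concavity}, that is, from $A_{n,k}^2\ge A_{n,k-1}A_{n,k+1}$ for $0<k<n$. For large $n$, Hong and Zhang \cite[Theorem 1.1]{HZ} proved this inequality for $k$ up to a constant multiple of $n^{1/6}/\log n$, and they proved $A_{n,k}\ge A_{n,k+1}$ for $k$ beyond a constant multiple of $\sqrt n\log n$. The purpose of this paper is to give a short proof of their theorem, in the following stronger form. All implied constants in $O$, $\ll$, $\gg$ and $\asymp$ are absolute.

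\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ such that the following hold for every $n\ge1$.

(1) If $1\le k\le\kappa n^{1/6}$, then $A_{n,k}^2\ge A_{n,k-1}A_{n,k+1}$.

(2) If $k+1\ge\pi\sqrt{2n/3}$, then $A_{n,k}\ge A_{n,k+1}$.
\end{theorem}

We start from the same two expressions for $A_{n,k}$ as \cite{HZ}, namely \eqref{eq:conv} and \eqref{eq:product} below. For (1), Hong and Zhang approximate $A_{n,k}$ by a sequence that is log-concave in $n$ and then transfer log-concavity from $n$ to $k$. Besides the Hardy--Ramanujan formula, this takes a lattice point count, the DeSalvo--Pak theorem on the partition function \cite{DP}, and Hoggar's theorem on convolutions \cite{Hoggar}. We observe instead that $k!A_{n,k}$ is nearly a geometric progression in $k$, so that log-concavity comes from the factor $1/k!$. For (2), they use real-rootedness, Sibuya's inequality for Stirling numbers \cite{Sibuya}, and a counting argument. We only need to bound one linear coefficient.

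Hong and Zhang also reduced unimodality for large $n$ to a conjecture on powers of a divisor series \cite[Theorem 1.3]{HZ}, and Zhang \cite{Zhang} later proved that conjecture. In the last section, which is not needed for Theorem \ref{thm:main}, we obtain a stronger conclusion directly.

\begin{theorem}\label{thm:all}
For all sufficiently large $n$, the sequence $(k!A_{n,k})_{0\le k\le n}$ is log-concave. In particular, $Q_n(z)$ is log-concave and unimodal.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:all} adapts the saddle point method of Odlyzko and Richmond \cite{OR}, which Zhang applied in the variable $n$. For the D'Arcais polynomials $Q_n(z-1)$, saddle point methods gave log-concavity at $k\asymp\sqrt n$ in work of Abdesselam \cite{Abdesselam}, and at $k\to\infty$ with $k\le(1-\varepsilon)n$ in work of Starr \cite{Starr}. We do not compute the threshold in Theorem \ref{thm:all}, so we do not settle Heim and Neuhauser's conjecture for every $n$.
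\end{remark}

\section{Proof of Theorem \ref{thm:main}(1)}
We first write $k!A_{n,k}$ as a convolution with the partition function $p$. Lemma \ref{lem:p} compares $p$ with a geometric progression, and Lemma \ref{lem:A} sums the resulting series.

\subsection{A formula for $A_{n,k}$}
Let $\sigma_{-1}(m)=\sum_{d\mid m}1/d$ and
\[
f(q)=\sum_{m\ge1}\sigma_{-1}(m)q^m=\sum_{d,j\ge1}\frac{q^{dj}}d=\log\prod_{j\ge1}(1-q^j)^{-1}.
\]
The right side of \eqref{eq:defn} is $e^{zf}e^f$, and $e^f=\sum_m p(m)q^m$. Write $f(q)^k=\sum_sc_{s,k}q^s$ and put $p(m)=0$ for $m<0$. Then
\begin{equation}\label{eq:conv}
k!A_{n,k}=[q^n]\,f^ke^f=\sum_{s\ge0}c_{s,k}\,p(n-s).
\end{equation}
For $t>0$ we have $f(e^{-t})=\sum_{d\ge1}\frac1{d(e^{dt}-1)}$ and $e^{dt}-1\ge d(e^t-1)$, so
\begin{equation}\label{eq:f}
\frac1{e^t-1}\le f(e^{-t})\le\frac{\pi^2}{6(e^t-1)}\le\frac{\pi^2}{6t}.
\end{equation}
In the rest of this section and in the next, we fix $t=\pi/\sqrt{6n}$.

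\subsection{An asymptotic for $A_{n,k}$}
We use the Hardy--Ramanujan formula \cite{HR} with its usual error term:
\begin{equation}\label{eq:HR}
p(m)=\frac{e^{\pi\sqrt{2m/3}}}{4\sqrt3\,m}\bigl(1+O(m^{-1/2})\bigr)\qquad(m\ge1).
\end{equation}
The following consequence is standard for $s=o(n^{3/4})$; see, for example, \cite[Lemma 2.2]{Zhou}.

\begin{lemma}\label{lem:p}
For all integers $n\ge1$ and $s\ge0$,
\[
p(n-s)=p(n)e^{-ts}\bigl(1+O(n^{-1/2}+s^2n^{-3/2})\bigr).
\]
\end{lemma}
\begin{proof}
Let $R=e^{ts}p(n-s)/p(n)$. For $s\le n$ put $u=\sqrt n-\sqrt{n-s}$, so that
\[
\frac s{2\sqrt n}\le u\le\frac s{\sqrt n},\qquad \pi\sqrt{2/3}\,u=2t\sqrt n\,u=ts+tu^2.
\]
If $s\le n/2$, then \eqref{eq:HR} gives
\[
R=\frac n{n-s}\,e^{-tu^2}\bigl(1+O(n^{-1/2})\bigr)=1+O\bigl(s/n+s^2n^{-3/2}+n^{-1/2}\bigr).
\]
The term $s/n$ can be dropped, being the geometric mean of the other two. If $n/2<s\le n$, then \eqref{eq:HR} gives $R\ll ne^{-tu^2}\le ne^{-tn/16}\ll1$. If $s>n$, then $R=0$. In these two cases $|R-1|\ll1\ll s^2n^{-3/2}$.
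\end{proof}

\begin{lemma}\label{lem:A}
Let $F=f(e^{-t})$. For all integers $n\ge1$ and $k\ge0$,
\[
A_{n,k}=p(n)\frac{F^k}{k!}\Bigl(1+O\Bigl(\frac{k^2}{\sqrt n}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Since $A_{n,0}=p(n)$, we may assume $k\ge1$. The $c_{s,k}$ are nonnegative and $\sum_sc_{s,k}e^{-ts}=F^k$. Inserting Lemma \ref{lem:p} into \eqref{eq:conv} therefore gives
\[
\frac{k!A_{n,k}}{p(n)}=F^k+O\Bigl(n^{-1/2}F^k+n^{-3/2}\sum_ss^2c_{s,k}e^{-ts}\Bigr).
\]
It remains to show that the last sum is $O(k^2nF^k)$. Expanding $f^k$, we find
\[
\sum_ss^2c_{s,k}e^{-ts}\le k^2F^{k-1}\sum_mm^2\sigma_{-1}(m)e^{-tm}\ll k^2F^{k-1}t^{-2}f(e^{-t/2})\ll k^2nF^k.
\]
The first step uses $(m_1+\dots+m_k)^2\le k(m_1^2+\dots+m_k^2)$. The second uses $(tm)^2\ll e^{tm/2}$. The third uses $f(e^{-t/2})\ll1/t\ll F$, which follows from \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
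If $1\le k\le\kappa n^{1/6}$, then $k^2/\sqrt n\le\kappa^3/k$. For a small enough absolute constant $\kappa$, Lemma \ref{lem:A} thus yields
\[
\frac{A_{n,k-1}A_{n,k+1}}{A_{n,k}^2}=\frac k{k+1}\Bigl(1+O\Bigl(\frac{\kappa^3}k\Bigr)\Bigr)\le1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(2)}
Part (2) is immediate from the following inequality.

\begin{lemma}
For all integers $n\ge1$ and $k\ge0$, we have $(k+1)A_{n,k+1}\le\pi\sqrt{2n/3}\;A_{n,k}$.
\end{lemma}
\begin{proof}
Expanding each factor of \eqref{eq:defn} by the binomial series gives an identity of Heim and Neuhauser \cite{HN}:
\begin{equation}\label{eq:product}
Q_n(z)=\sum_{\substack{m_1,\dots,m_n\ge0\\ m_1+2m_2+\dots+nm_n=n}}\ \prod_{j=1}^n\prod_{d=1}^{m_j}\Bigl(1+\frac zd\Bigr).
\end{equation}
Fix a summand and write it as $\sum_ka_kz^k$. The $a_k$ are the elementary symmetric functions of a list of positive numbers. Each monomial of $a_{k+1}$ occurs $k+1$ times in the product $a_1a_k$, so $(k+1)a_{k+1}\le a_1a_k$. By \eqref{eq:f} and the inequality $1\le e^{-x}+x$,
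\[
a_1=\sum_{j=1}^n\sum_{d=1}^{m_j}\frac1d\le\sum_{j=1}^n\sum_{d=1}^{m_j}\frac{e^{-tdj}+tdj}d\le f(e^{-t})+tn\le\frac{\pi^2}{6t}+tn=\pi\sqrt{2n/3}.
\]
Hence $(k+1)a_{k+1}\le\pi\sqrt{2n/3}\,a_k$, and summing over \eqref{eq:product} proves the lemma.
\end{proof}

\begin{remark}
The bound on $f(e^{-t})+tn$ is the one used in the classical proof that $p(n)<e^{\pi\sqrt{2n/3}}$; see \cite[Chapter 14]{Apostol}.
\end{remark}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:all}}
This section uses only \eqref{eq:conv} and \eqref{eq:f}; in particular, it does not use the Hardy--Ramanujan formula. Put $B_k=k!A_{n,k}=[q^n]f^ke^f$. By the AM--GM inequality, $B_k^2\ge B_{k-1}B_{k+1}$ holds as soon as
\begin{equation}\label{eq:goal}
B_{k+1}-2FB_k+F^2B_{k-1}\le0\quad\text{for some }F>0.
\end{equation}
The left side is a single Cauchy integral, and we only have to find its sign.

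\subsection{Estimates for $f$ on a circle}
For $0<r<1$, we now let $F=f(r)$ and $\delta=1-r$. Let $Y$ be a random variable taking the value $m\ge1$ with probability $\sigma_{-1}(m)r^m/F$. Write $\mu=\E Y$ and $\phi(\theta)=\E e^{i\theta Y}=f(re^{i\theta})/F$.

\begin{lemma}\label{lem:circle}
Uniformly for $0<r<1$, $j\in\{1,2,3\}$ and $|\theta|\le\pi$,
\[
F\asymp\frac r\delta,\qquad\mu\gg\frac1\delta,\qquad\E(Y-1)^j\ll\frac r{\delta^j},\qquad1-|\phi(\theta)|\gg\min\Bigl(1,\frac{r\theta^2}{\delta^2}\Bigr).
\]
In particular, $\E Y^j\ll\delta^{-j}$ and $\Var Y\ll r\delta^{-2}$.
\end{lemma}
\begin{proof}
The first estimate is \eqref{eq:f}, and the second follows from $F\mu\ge\sum_mmr^m=r/\delta^2$. If $r\le1/2$, then $\sigma_{-1}(m)\le m$ gives $\E(Y-1)^j\le F^{-1}\sum_{m\ge2}m^4r^m\ll r$. If $r>1/2$, then $m^jr^{m/2}\ll\delta^{-j}$ gives $\E Y^j\ll\delta^{-j}f(\sqrt r)/F\ll\delta^{-j}$. This proves the third estimate. For the fourth we argue as in \cite[Section 2]{Zhang}. The series $f(q)-q/(1-q)$ has nonnegative coefficients, so
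\[
F-|f(re^{i\theta})|\ge\frac r\delta-\frac r{|1-re^{i\theta}|}=\frac r\delta\biggl(1-\Bigl(1+\frac{4r\sin^2(\theta/2)}{\delta^2}\Bigr)^{-1/2}\biggr).
\]
Now divide by $F$ and use $1-(1+y)^{-1/2}\gg\min(1,y)$ for $y\ge0$.
\end{proof}

\subsection{The sign of the integral}
\begin{lemma}\label{lem:bulk}
There is an absolute constant $D\geq 1$ such that \eqref{eq:goal} holds whenever $1\le k\le n-D$.
\end{lemma}
\begin{proof}
Let $K=k-1+F$. The quantity $K\mu$ is continuous in $r$, tends to $k-1$ as $r\to0$, and tends to infinity as $r\to1$. Choose $r$ with $K\mu=n$, and put $W=1+rK$. We have $F\ll W$, because $F\ll1$ if $r\le1/2$ and $F\le2rK$ otherwise. By Lemma \ref{lem:circle},
\[
\frac1\delta=1+\frac r\delta\ll W,\qquad n-k+1=K(\mu-1)+F\ll\frac W\delta\ll W^2.
\]
Thus a large choice of $D$ makes $W$ as large as we wish. Cauchy's formula on $|q|=r$ gives
\[
B_{k+1}-2FB_k+F^2B_{k-1}=\frac{F^{k+1}e^F}{2\pi r^n}\int_{-\pi}^\pi(\phi-1)^2G\,d\theta,\qquad G=\phi^{k-1}e^{F(\phi-1)-in\theta}.
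\]

Let $x=|\theta|/\delta$, and first suppose $x\le W^{-2/5}$. Apply Taylor's theorem to $\E e^{i\theta Y}$ and to $\E e^{i\theta(Y-1)}$, taking the logarithm in the second case. The moment bounds of Lemma \ref{lem:circle} give
\[
\phi-1=i\mu\theta-\tfrac12\theta^2\,\E Y^2+O(x^3),\qquad
\phi=\exp\bigl(i\mu\theta-\tfrac12\theta^2\Var Y+O(rx^3)\bigr).
\]
Since $K\mu=n$, the linear terms in the exponent of $G$ cancel, leaving
\[
G=\exp\bigl(-\tfrac12V\theta^2+O(Wx^3)\bigr),\qquad V=(k-1)\Var Y+F\,\E Y^2\ll W/\delta^2.
\]
Also $\phi-1=i\mu\theta(1+O(x))$, as $\mu\gg1/\delta$. Therefore
\[
(\phi-1)^2G=-\mu^2\theta^2e^{-V\theta^2/2}\bigl(1+O(W^{-1/5})\bigr).
\]
For large $W$, the real part of this is at most $-\frac12\mu^2\theta^2e^{-V\theta^2/2}$. On the smaller arc $x\le W^{-1/2}$ we have $V\theta^2\ll1$, so the integral of $\mu^2\theta^2e^{-V\theta^2/2}$ over it is $\gg\mu^2\delta^3W^{-3/2}\gg W^{-5/2}$. Hence the arc $x\le W^{-2/5}$ contributes at most $-c_1W^{-5/2}$ to the real part of $\int(\phi-1)^2G\,d\theta$, with $c_1>0$ absolute.

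On the rest of the circle, Lemma \ref{lem:circle} gives $1-|\phi|\gg rW^{-4/5}$. As $rK=W-1$, we get
\[
|(\phi-1)^2G|\le4e^{-K(1-|\phi|)}\le4e^{-c_2W^{1/5}}
\]
with $c_2>0$ absolute. The full integral is real, so it is negative once $W$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Lemma \ref{lem:bulk} leaves only $k=n-m$ with $1\le m<D$. Here we compare leading terms, as Stumpenhusen \cite{Stumpenhusen} does for the D'Arcais polynomials. Write $f=q(1+g)$, where $g=\frac32q+O(q^2)$. For fixed $m\ge0$ and $n\to\infty$,
\[
B_{n-m}=\sum_{l=0}^m\binom{n-m}l[q^m]\,g^le^f\sim\frac{(3n/2)^m}{m!}.
\]
So for each of the finitely many remaining values of $m$, the ratio $B_{n-m-1}B_{n-m+1}/B_{n-m}^2$ tends to $m/(m+1)<1$. Thus, for large $n$, we have $B_k^2\ge B_{k-1}B_{k+1}$ for all $0<k<n$. Equivalently, $A_{n,k}^2\ge(1+1/k)A_{n,k-1}A_{n,k+1}$.
\end{proof}

\end{document}
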